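\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Optimal filter design for hybrid spin gates at finite rotation angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frequency selective gate between an electron spin and a nuclear spin must leave detuned nuclei undisturbed, even if their frequencies and couplings are unknown. First order filter theory suggests that this crosstalk can be made exponentially small in the gate time. We prove that this is impossible at any fixed nonzero rotation angle and determine the correct law. In the weak coupling limit, the shortest $\pi$-pulse gate with crosstalk amplitude at most $\eps$ on all spins detuned by $\Delta$ or more has a duration of order $L\ln L/\Delta$, where $L=\ln(1/\eps)$. The upper bound is attained by an explicit alternating pulse sequence with a double exponential taper, for which we give an error bound valid to all orders in the coupling. The lower bound holds for arbitrary amplitude and phase modulation and follows from a trace formula of inverse scattering theory. Gaussian modulation is shown to be slower by a power of $L$. The same law governs the side lobes in single spin sensing.
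\end{abstract}
\maketitle

A sequence of $\pi$-pulses on an electron spin acts as a filter for its environment\,\cite{cywinski08}. If the filter is tuned to the precession frequency of a nearby nucleus, that nucleus is rotated conditionally on the electron state, which is the basis for detecting and controlling single nuclei with the nitrogen vacancy (NV) center\,\cite{taminiau12,taminiau14}. The filter is a first order quantity, whereas a gate requires a large rotation. Albrecht and Plenio\,\cite{albrecht15} bridged this gap on resonance by composing the gate of short alternating slices, which also makes its axis and strength tunable. Related control over the strength is offered by the sequences of Refs.\,\cite{zhao14,casanova15}. Off resonance, however, a coupling of constant strength disturbs a spin at detuning $\Delta$ with an amplitude of order $1/(\Delta T)$ in a gate of duration $T$.

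This crosstalk remains a central concern for nuclear registers. It has been addressed by hybrid sequences\,\cite{dong20}, by parameter searches for characterized registers\,\cite{takou23,riggelen26}, and by an analysis of the selectivity of radio frequency assisted gates\,\cite{ommen24}. Closest to the present work is the soft control of Haase \textit{et al.}\,\cite{haase18}, in which a Gaussian modulation suppresses the first order response and higher orders are treated adiabatically. To first order the best possible suppression is that of the Dolph--Chebyshev window\,\cite{dolph46}, essentially $e^{-\Delta T/2}$. The Shinnar--Le Roux and inverse scattering methods\,\cite{pauly91,epstein04} realize such profiles at large angles, but for one prescribed drive amplitude. In a hybrid spin system the role of that amplitude is played by the hyperfine coupling, which differs from nucleus to nucleus. To our knowledge, the selectivity attainable for all couplings at once has not been determined.

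Here we show that the optimal crosstalk is $\exp[-\Theta(\Delta T/\ln\Delta T)]$, where $\Theta(\cdot)$ denotes equality up to constant factors. Tapered alternating sequences reach this value. No sequence does better, so the first order optimum is unattainable by a logarithmic factor in the exponent.

Section\,\ref{s1} introduces the exact filter and states the main result. The optimal sequences are constructed in section\,\ref{s2}, and section\,\ref{s3} explains why they cannot be improved. Section\,\ref{s4} applies both results to sensing and to spin baths. Appendix\,\ref{aweak} treats the weak coupling limit and Appendix\,\ref{aupper} derives the error bound. Appendices\,\ref{arise} and \ref{alower} contain the proof of the lower bound.

\section{Filter formalism at finite rotation angles}\label{s1}

As in Ref.\,\cite{albrecht15}, a nucleus of frequency $\omega$ and coupling $A$ evolves under
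\begin{equation}\label{ham}
H=\frac{\omega}{2}\,\sigma_z+\frac{A}{2}\,s(t)\,\sigma_x\otimes s_z .
\end{equation}
The Pauli operators $\sigma_k$ and $s_z$ act on the nucleus and the electron, and $s(t)=\pm1$ changes sign at each ideal $\pi$-pulse. All nuclei see the same $s(t)$. The target has parameters $(\omega_0,A_0)$, and for any nucleus we write $\omega=\omega_0+\delta$.

\subsection{Weak coupling limit}
The weak coupling limit is $\omega_0\to\infty$ at fixed $\delta$, $A$ and $T$. In this limit every family of pulse sequences reduces, along a subsequence, to the rotating frame Hamiltonian (see Appendix\,\ref{aweak})
\begin{equation}\label{henv}
H=\frac{A}{2}\left[f(t)\,e^{i\delta t}\sigma_++\text{h.c.}\right]\otimes s_z,\qquad |f|\le\frac2\pi .
\end{equation}
The complex \emph{envelope} $f$ is the local average of $s(t)e^{i\omega_0t}$ and vanishes outside an interval of length $T$. A resonant periodic (CPMG) sequence has $|f|=2/\pi$, and repeated short slices as in Ref.\,\cite{albrecht15} give a smaller constant. Equation (\ref{henv}) is also the effective model of soft control\,\cite{haase18}.

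\subsection{Exact filter and crosstalk}
For $s_z=\pm1$ the nuclear propagator is
\begin{equation}\label{prop}
U_\pm=\begin{pmatrix}a&\pm b\\ \mp\bar b&\bar a\end{pmatrix},\qquad |a|^2+|b|^2=1 .
\end{equation}
We call $b(\delta,A)$ the \emph{exact filter}. To first order in $A$ it is $-i(A/2)\int fe^{i\delta t}\dd t$, the usual filter. If $b=0$, the nucleus only acquires an unconditional phase. A conditional rotation of the target by $\theta\in(0,\pi]$ requires
\begin{equation}\label{gate}
|b(0,A_0)|=\sin(\theta/2).
\end{equation}
For a resolution $\Delta>0$ and a coupling range $A_{\max}\ge A_0$, the \emph{crosstalk} is
\begin{equation}\label{cross}
\sup\bigl\{|b(\delta,A)|:\ |\delta|\ge\Delta,\ 0\le A\le A_{\max}\bigr\}.
\end{equation}
Let $T_{\min}(\eps)$ be the infimum of the durations for which (\ref{gate}) can be met with crosstalk at most $\eps$. Throughout, $L=\ln(1/\eps)$.

\begin{theorem}\label{main}
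Fix $\theta$, $\Delta$, $A_0$ and $A_{\max}$. In the weak coupling limit, as $\eps\to0$,
\begin{equation}\label{law}
10^{-4}\le\frac{\Delta\,T_{\min}(\eps)}{L\ln L}\le\frac4\pi+o(1).
\end{equation}
The lower bound holds for every measurable complex envelope. The upper bound is attained by alternating sequences with the pulse rate of CPMG.
\end{theorem}

For comparison, a constant envelope gives $|b(\delta,A_0)|=\theta|\sin(X/2)|/X$ with $X^2=\theta^2+\delta^2T^2$, and so needs $\Delta T$ of order $1/\eps$. First order theory would predict that $\Delta T\simeq2L$ suffices.

\section{Tapered alternating pulse sequences}\label{s2}

Divide the time axis into blocks of two periods $2\pi/\omega_0$. Within a block, place the four pulses at
\begin{equation}\label{pulses}
\omega_0t=\tfrac{\pi}{2}-\chi,\quad\tfrac{3\pi}{2}-\chi,\quad\tfrac{5\pi}{2}+\chi,\quad\tfrac{7\pi}{2}+\chi .
\end{equation}
The two periods rotate the target about axes tilted by $\pm\chi$, so that the block has envelope $(2/\pi)\cos\chi$. Varying $\chi\in[0,\pi/2]$ from block to block produces any envelope $0\le f\le2/\pi$. This way of shaping the coupling follows Refs.\,\cite{zhao14,albrecht15,casanova15,haase18}. Each period is an echo, so static dephasing is refocused. A shift of the whole train selects the rotation axis in the $xy$-plane.

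The new element is the choice of $f$. Let $T_0=\pi\theta/(2A_0)$ be the duration of the CPMG gate, which by $|f|\le2/\pi$ is the least possible. For a parameter $\Lambda\ge4$ put
\begin{equation}\label{taper}
g(t)=e^{-\cosh(t/\tau)},\quad \tau=\frac{2\Lambda}{\pi\Delta},\quad T_1=2\tau\arcosh\Lambda .
\end{equation}
Let $g_1$ be $g$ restricted to $|t|\le T_1/2$, with $Z=\int g_1$, and set
\begin{equation}\label{env}
f(t)=\frac{2}{\pi Z}\int_{-T_0/2}^{T_0/2}g_1(t-t')\,\dd t' .
\end{equation}
Double exponential decay is borrowed from numerical quadrature, where it leads to errors $e^{-cN/\ln N}$ with $N$ nodes\,\cite{mori74,sugihara97}.

\begin{theorem}\label{upper}
The envelope (\ref{env}) satisfies $0\le f\le2/\pi$ and has duration
\begin{equation}\label{time}
T=T_0+\frac{4}{\pi\Delta}\,\Lambda\arcosh\Lambda .
\end{equation}
A resonant spin of coupling $A$ undergoes exactly $\exp(-i\vartheta\,\sigma_x\otimes s_z/2)$ with $\vartheta=\theta A/A_0$. For every $A\ge0$ and $|\delta|\ge\Delta$,
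\begin{equation}\label{bound}
|b(\delta,A)|\le e^{-\Lambda}\Bigl[e\,\sinh\bigl(\tfrac54\vartheta\ln(1+2\Lambda)\bigr)+\tfrac{\vartheta}{3}\Bigr].
\end{equation}
\end{theorem}

The proof is given in Appendix\,\ref{aupper}. The bracket grows only as a power of $\Lambda$. Hence $\Lambda=L+O(\ln L)$ gives crosstalk $\eps$, and the upper bound in (\ref{law}) follows.

The cost of selectivity is added to the fastest gate time $T_0$ and does not multiply it. No smallness of $A/\Delta$ is assumed. As an example, for $\theta=\pi/2$, $A_{\max}=A_0$ and $\Lambda=16$ the taper adds less than $71/\Delta$, and (\ref{bound}) guarantees crosstalk below $1.5\times10^{-4}$. A constant envelope of duration $71/\Delta$ has crosstalk of about $2\times10^{-2}$.

At finite $\omega_0$ the sequence (\ref{pulses}) has an additional error of order $1/\omega_0$, bounded in (\ref{finite}). Appendix\,\ref{aupper} shows that for $\theta<\pi$ this error can be removed by using more pulses, with the same asymptotic duration.

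\section{Limit to the frequency selectivity}\label{s3}

The origin of the logarithm can be seen heuristically. Suppose that the envelope has size $e^{-\ell}$ at some time and grows there at rate $\kappa$. The $n$th order response behaves like $f^n$, which has size $e^{-n\ell}$ and grows at rate $n\kappa$. Since $A$ is unknown, every order must be confined to the band $|\delta|<\Delta$ as long as it exceeds $\eps$, that is, up to $n\sim L/\ell$. This suggests $\kappa\lesssim\Delta\ell/L$. Each halving of $\ell$ then takes a time of order $L/\Delta$, and of order $\ln L$ halvings are needed to switch the coupling on.

The difficulty is to exclude cancellations within the $n$th order response of a chirped or oscillating envelope. The following proposition does this. We set $\Delta=1$, $q=-iA_0f/2$ and $z=A/A_0$, and write the exact filter as $b(\delta,z)$. Call a function $q$ \emph{admissible} if
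\begin{itemize}
\item it is supported in an interval of length at most $L^2$,
\item $|q|\le L$, and $q$ has Lipschitz constant at most $L$,
\item $|b(\delta,z)|\le\eps^{1/4}$ for all $|\delta|\ge1$ and $0\le z\le1$.
\end{itemize}

\begin{proposition}\label{rise}
Let $L$ be sufficiently large, $q$ admissible, $L^{0.55}\le\ell\le L^{0.95}$ and $0<\kappa\le L$. Suppose that for some $t_*$
\begin{equation}\label{major}
|q(t_*)|\ge e^{-2\ell},\quad |q(t)|\le|q(t_*)|\,e^{\kappa(t-t_*)}\ \text{ for all }t .
\end{equation}
Then $\kappa<3100\,\ell/L$.
\end{proposition}

The proof in Appendix\,\ref{arise} uses a trace formula that expresses $|q(t_*)|^p$ through the response up to order $p$. Formulas of this type, involving squared scattering solutions, are classical\,\cite{akns74,deift79}. Here one is applied order by order in the coupling and combined with an estimate of harmonic measure.

Appendix\,\ref{alower} shows that any short gate with crosstalk $\eps$ can be smoothed to an admissible one. A comparison with a double exponential profile then gives the lower bound in (\ref{law}). The proposition also separates (\ref{env}) from the Gaussian modulation of Ref.\,\cite{haase18}.

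\begin{corollary}\label{gauss}
For small $\eps$, a gate with envelope $f_0e^{-t^2/2\sigma^2}$ on $|t|\le T/2$ and crosstalk at most $\eps$ has $\Delta T>L^{6/5}$, whatever the choice of $f_0$ and $\sigma$.
\end{corollary}

To first order the same envelope needs only $\Delta T=O(L)$. Its failure is entirely due to the higher orders.

\section{Spin sensing and decoherence by a nuclear bath}\label{s4}

By (\ref{prop}), an unpolarized nucleus multiplies the electron coherence by
\begin{equation}
\tfrac12\operatorname{tr}\bigl(U_-^\dagger U_+\bigr)=1-2|b(\delta,A)|^2 .
\end{equation}
When the sequence (\ref{env}) is scanned in frequency, a spin thus produces the signal $\cos\vartheta$ on resonance, and all side lobes beyond $\Delta$ have depth at most $2\eps^2$. By Theorem\,\ref{main}, the best resolution compatible with this side lobe level and a fixed contrast is of order $L\ln L/T$.

The same bound controls a bath of noninteracting nuclei with $|\delta_j|\ge\Delta$ and $A_j\le A_{\max}$. Let $\eps\le1/2$ bound the right side of (\ref{bound}) at $A_{\max}$. That expression is convex in $A$ and vanishes at $A=0$, so $|b_j|\le\eps A_j/A_{\max}$. The bath therefore leaves a coherence of at least
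\begin{equation}
1-2\eps^2\sum_j A_j^2/A_{\max}^2 ,
\end{equation}
and its individual frequencies and couplings need not be known.

\section{Conclusion}
In the weak coupling limit, a hybrid spin gate that is selective against all detuned nuclei takes a time of order $L\ln L/\Delta$. Alternating sequences with a double exponential taper achieve this, while constant and Gaussian envelopes do not. The exponential suppression promised by the first order filter is not available at any fixed nonzero angle. Since only (\ref{henv}) enters, the same law applies to any selective pulse on two-level systems whose stop band must hold for a range of drive amplitudes extending down to zero.

The lower bound is asymptotic, and its constant has not been optimized. We have not determined whether $4/\pi$ is sharp. The bound also concerns the full stop band (\ref{cross}). It makes no claim about a narrow stop band or a finite list of known spectators.

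\appendix

\section{Weak coupling limit of pulse sequences}\label{aweak}
For two Hamiltonians $H_1,H_2$ with propagators $U_1,U_2$, integration by parts in $(U_2^\dagger U_1)'=-iU_2^\dagger(H_1-H_2)U_1$ gives
\begin{multline}\label{comp}
\|U_1-U_2\|\le\sup_t\Bigl\|\int_{-\infty}^t(H_1-H_2)\,\dd t'\Bigr\|\\
\times\Bigl(1+\int\|H_1\|+\int\|H_2\|\Bigr).
\end{multline}

In the frame rotating at $\omega$, (\ref{ham}) has the form (\ref{henv}) with $s(t)e^{i\omega_0t}$ in place of $f$. For any family of sequences with $\omega_0\to\infty$ these functions are bounded, so a subsequence has a weak-$*$ limit $f$. For every interval $I$ and phase $\phi$,
\[
\operatorname{Re}\int_Is\,e^{i(\omega_0t-\phi)}\dd t\le\int_I|\cos(\omega_0t-\phi)|\,\dd t\to\frac2\pi|I| ,
\]
whence $|f|\le2/\pi$ almost everywhere. The primitives of $(se^{i\omega_0t}-f)e^{i\delta t}$ tend to zero uniformly in $t$. By (\ref{comp}) the propagators converge for each $(\delta,A)$, so (\ref{gate}) and any bound on the crosstalk pass to the limit.

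Conversely, let $0\le f\le2/\pi$, and round $T$ up to whole blocks. The pulses (\ref{pulses}) correspond to $s=\sgn\cos(\omega_0t\pm\chi)$ in the two periods, and
\[
\int_0^{2\pi}\sgn\cos(x\pm\chi)\,e^{ix}\dd x=4e^{\mp i\chi}.
\]
Choose $(2/\pi)\cos\chi$ equal to the mean of $f$ on the block. The primitive of $se^{i\omega_0t}-f$ then vanishes at the block ends and is at most $4\pi/\omega_0$ in modulus. By (\ref{comp}) the propagators of (\ref{ham}) and (\ref{henv}) differ by at most
\begin{equation}\label{finite}
\frac{2\pi A}{\omega_0}\,(1+|\delta|T)(1+AT).
\end{equation}
The primitive of $s$ is also $O(1/\omega_0)$, so a parallel hyperfine term proportional to $s(t)\sigma_z\otimes s_z$ drops out for these sequences.

\section{Derivation of the error bound}\label{aupper}
\subsection{Proof of Theorem\,\ref{upper}}
The range and duration of $f$ follow from (\ref{env}), as does $\int f=\theta/A_0$. At $\delta=0$ the Hamiltonians at different times commute, which gives the stated rotation.

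Let $f_\infty$ be (\ref{env}) with $g$ in place of $g_1$ and the same $Z$. It is entire, and it decays double exponentially in each closed substrip of $|\operatorname{Im}t|<\pi\tau/2$. In the Dyson series of its exact filter $b_\infty$, only odd orders $n$ occur. Up to a phase, the $n$th term is
\begin{equation}\label{dyson}
\Bigl(\frac A2\Bigr)^n\int_{t_1>\dots>t_n}e^{i\delta(t_1-t_2+\dots+t_n)}\prod_{j=1}^nf_\infty(t_j)\,\dd^nt .
\end{equation}
We use a shift to complex time, as is familiar from adiabatic theory\,\cite{davis76}. At fixed differences $t_j-t_1$, move the $t_1$ contour by $iy\sgn\delta$, where
\[
y=\frac{\pi\tau}{2}\Bigl(1-\frac1\Lambda\Bigr)=\frac{\Lambda-1}{\Delta}.
\]
Because $n$ is odd, the exponential gains the factor $e^{-|\delta|y}$. Summing over $n$ gives, for $|\delta|\ge\Delta$,
\begin{equation}\label{shift}
|b_\infty|\le e^{1-\Lambda}\sinh\Bigl(\frac A2\int|f_\infty(t+iy)|\,\dd t\Bigr).
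\end{equation}

Since $\cos(y/\tau)=\sin(\pi/2\Lambda)\ge1/\Lambda$,
\[
\int|g(t+iy)|\,\dd t\le2\tau\int_0^\infty e^{-e^u/2\Lambda}\dd u\le2\tau\ln(1+2\Lambda),
\]
where we used the bound $E_1(x)\le\ln(1+1/x)$ for the exponential integral. Further,
\[
\int(g-g_1)\le\frac{2\tau e^{-\Lambda}}{\sqrt{\Lambda^2-1}},\qquad \int g=2\tau K_0(1)>0.84\,\tau .
\]
For $\Lambda\ge4$ this gives $Z\ge0.8\,\tau$. Using $(2/\pi)AT_0=\vartheta$, the argument of $\sinh$ in (\ref{shift}) is at most $\frac54\vartheta\ln(1+2\Lambda)$. Finally,
\[
|b-b_\infty|\le\frac A2\int|f-f_\infty|\le\frac{5\vartheta e^{-\Lambda}}{4\sqrt{15}}\le\frac{\vartheta e^{-\Lambda}}{3},
\]
which proves (\ref{bound}).

\subsection{Finite precession frequency}
Consider (\ref{ham}) itself, with fixed $\omega_0\ge\Delta$ and $\theta<\pi$. Take as stop band $0\le\omega\le2\omega_0$ with $|\omega-\omega_0|\ge\Delta$. First let $s=2\lambda f\cos\omega_0t$, with $\lambda$ in a small fixed interval around $1$. As $\max f=O(1/\Lambda)$, we have $|s|\le1$ for large $\Lambda$.

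Expanding the cosines splits the $n$th Dyson term into $2^n$ parts. Under a common shift of all times, each part oscillates at a frequency $\omega+k\omega_0$ with $k$ odd, and $|\omega+k\omega_0|\ge\Delta$ on the stop band. Shifting each part according to the sign of this frequency yields (\ref{bound}) with $2\lambda\vartheta$ in place of $\vartheta$.

On the target, the counter-rotating term has a primitive of order $1/\Lambda$, because $f$ is unimodal. By (\ref{comp}), $|b|=\sin(\lambda\theta/2)+o(1)$ there. Now divide time into short cells and replace $s$ on each cell by a function that equals first $+1$ and then $-1$ and has the same mean. By (\ref{comp}) this changes all relevant propagators by less than $\eps/2$ if the cells are short enough. The result is continuous in $\lambda$, so some $\lambda$ satisfies (\ref{gate}) exactly.

The upper bound in (\ref{law}) thus holds at any fixed ratio $A_0/\omega_0$. This simple construction uses a number of pulses of order $1/\eps$, up to powers of $L$.

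\section{Bound on the rise rate of the envelope}\label{arise}
We prove Proposition\,\ref{rise} by contradiction and assume $\kappa\ge3100\,\ell/L$. Translate time so that $t_*=0$, and put $q_*=|q(0)|$. Let $p$ be the largest odd integer not exceeding $L/(60\ell)$. For large $L$,
\begin{equation}\label{pchoice}
\begin{gathered}
p\kappa\ge50,\qquad q_*^{\,p}\ge e^{-L/30},\\
p\ge L^{0.05}/61,\qquad p\ln L=o(\ell).
\end{gathered}
\end{equation}
All $o$ and $O$ terms are uniform as $L\to\infty$. The propagator solves
\[
U'=z\bigl(qe^{i\delta t}\sigma_+-\bar qe^{-i\delta t}\sigma_-\bigr)U,\qquad U=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},
\]
where $\delta$ and $z$ may now be complex, $F^*(\delta,z)=\overline{F(\bar\delta,\bar z)}$ and $aa^*+bb^*=1$. We write $F_n$ for the coefficient of $z^n$ in $F$. All coefficients below are entire in $\delta$ and bounded on horizontal strips. For real $\delta$ the Dyson series gives $|a_n|,|b_n|\le M^n/n!$ with $M=\int|q|\le L^3$.

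\subsection{Reflection coefficient}
Let $r=b/a$, which is odd in $z$. For real $\delta$ and $|z|\le1/(2L^3)$ we have $|a-1|\le\cosh\frac12-1$ and $|b|\le\sinh\frac12$, so $|r|\le1$. If also $|\delta|\ge1$, then $|r|\le2\eps^{1/4}$ on the real diameter of this disc. Seen from a point at half the radius, the diameter has harmonic measure at least $1-\frac4\pi\arctan\frac12>0.4$ in the half disc. The two-constants theorem\,\cite{ransford95} and Cauchy's estimate give, for $n\le p$ and real $\delta$,
\begin{equation}\label{real}
|r_n(\delta)|\le\begin{cases}(4L^3)^n=e^{o(L)},&|\delta|\le1,\\ e^{-L/10+o(L)},&|\delta|\ge1.\end{cases}
\end{equation}

Let $\rho(t)$ be the ratio $b/a$ for the evolution from time $t$ onwards, so that $r=\rho(-\infty)$. Differentiating with respect to the initial time gives
\begin{equation}\label{ricc}
\rho(t)=z\int_t^\infty\bigl[qe^{i\delta t'}+\bar qe^{-i\delta t'}\rho(t')^2\bigr]\dd t' .
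\end{equation}
For odd $n$ it follows that
\begin{equation}\label{chain}
\rho_n(t)=\int q(t_1)\bar q(t_2)\cdots q(t_n)\,e^{i\delta\xi}\,\dd^nt ,
\end{equation}
where $\xi=t_1-t_2+\dots+t_n$ and the integral runs over chains $t_1>t_2<t_3>\dots<t_n$ with all $t_j\ge t$. Indeed, splitting a chain at its minimum reproduces (\ref{ricc}).

Put $u_m=|t_{m+1}-t_m|$. Then $\xi-t_j$ is the sum of the $u_m$ with $m<j$ odd and of those with $m\ge j$ even. In particular $\xi\ge t_j$, and
\[
\sum_j(\xi-t_j)=\sum_{m\text{ odd}}(n-m)\,u_m+\sum_{m\text{ even}}m\,u_m .
\]
On the line $\operatorname{Im}\delta=n\kappa$, (\ref{major}) bounds the integrand of (\ref{chain}) by $q_*^n\exp[-\kappa\sum_j(\xi-t_j)]$. The change of variables to $(\xi,u_1,\dots,u_{n-1})$ has unit Jacobian, and $\xi$ ranges over an interval of length at most $nL^2$. Since $[(n-1)!!]^2\ge(n-1)!$, we obtain on this line
\begin{equation}\label{top}
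|r_n|\le\frac{nL^2q_*^n}{\kappa^{n-1}(n-1)!}\le N_n:=\frac{L^4}{n!}\Bigl(\frac{q_*}{\kappa}\Bigr)^n .
\end{equation}

\subsection{A contour around the pass band}
By (\ref{pchoice}), $N_n\ge e^{-L/30-o(L)}$ for $n\le p$. Hence (\ref{real}) gives $|r_n|\le N_ne^{L/20}$ on $[-1,1]$ and $|r_n|\le N_ne^{-L/20}$ on the rest of the real axis. Let $h_{\rm in}$ and $h_{\rm out}$ be the harmonic measures of these two sets in the strip $0<\operatorname{Im}\delta<n\kappa$. Together with (\ref{top}), subharmonicity of $\ln|r_n|$ yields
\begin{equation}\label{harm}
\ln(|r_n|/N_n)\le(h_{\rm in}-h_{\rm out})\,L/20 .
\end{equation}

Let $\Gamma_n$ be the polygon $-1\to-1+iy_n\to1+iy_n\to1$, with $y_n=n\kappa$ if $n\kappa\le5$ and $y_n=2$ otherwise. We claim that
\begin{equation}\label{contour}
|r_n|\le N_n\quad\text{on }\Gamma_n .
\end{equation}
On the vertical sides, reflection in the line $\operatorname{Re}\delta=\pm1$ shows that $h_{\rm in}\le h_{\rm out}$, and (\ref{harm}) applies. On the horizontal side the claim is (\ref{top}) if $n\kappa\le5$. Otherwise $h_{\rm in}+h_{\rm out}=1-2/(n\kappa)>0.6$, while comparison with the half plane gives $h_{\rm in}\le\frac2\pi\arctan\frac12<0.3$. This proves (\ref{contour}).

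\subsection{Trace formula}
Let $\alpha,\beta$ be the entries $a,b$ of the propagator up to time $0$, and put $\rho=\rho(0)$ and $\nu=\beta^*/\alpha$. Composing the two parts of the evolution gives $r=(\beta+\rho\alpha^*)/(\alpha-\rho\beta^*)$. With $\alpha\alpha^*+\beta\beta^*=1$ we find
\begin{align*}
G&:=\frac{\rho}{1-\rho\nu}=\alpha^2r-\alpha\beta,\\
\tilde G&:=\frac{\nu}{1-\rho\nu}=\beta^{*2}r+\alpha^*\beta^* .
\end{align*}
As power series in $z$, therefore,
\begin{equation}\label{jump}
G+\tilde G^*=\alpha^2r+\beta^2r^* .
\end{equation}
As a function of the final time, $\nu$ obeys $\nu'=z(\bar qe^{-i\delta t}+qe^{i\delta t}\nu^2)$. Thus $\nu_n$ is given by (\ref{chain}) at $t=0$ with $\bar q(-t)$ in place of $q(t)$. In both chain integrals $\xi\ge0$, so $G_p$ and $\tilde G_p$ are bounded in the upper half plane.

Set $\mu=e^{3\ell}$ and
\begin{align}
W(\delta)&=\delta^{p-1}\prod_{m=1}^{p+1}\Bigl(1-\frac{\delta}{im\mu}\Bigr)^{-1},\nonumber\\
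I&=\int_{\mathbb R}W\,(G_p+\tilde G_p^*)\,\dd\delta .\label{defI}
\end{align}
The weight $W$ decays as $\delta^{-2}$ and has poles only in the upper half plane. The term $\tilde G_p^*$ therefore contributes nothing, and the residue theorem gives
\begin{equation}\label{res}
|I|=2\pi\Bigl|\sum_{m=1}^{p+1}(-1)^{m-1}\binom{p+1}{m}(m\mu)^pG_p(im\mu)\Bigr| .
\end{equation}

We evaluate $G_p(iy)$ for $y\ge\mu$. By scaling, the chains with $t_j\ge0$ and alternating sum at most $\xi$ have volume $v_n\xi^n/n!$. Equation (\ref{ricc}) for constant $q$ shows that $v_1=1$ and $v_n=\sum_{j+k=n-1}v_jv_k$ with $j,k$ odd, so $v_n\ge1$. Replacing $q$ by the constant $q(0)$ in (\ref{chain}) thus gives $v_nq(0)q_*^{n-1}/y^n$.

By the Lipschitz bound, (\ref{major}) and $0\le t_j\le\xi$, this replacement changes the product of the $q$'s by at most $nL\xi\,q_*^{n-1}e^{n\kappa\xi}$. The relative error of $\rho_n(iy)$ is then at most
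\[
\frac{n^2L}{q_*y}\Bigl(1-\frac{n\kappa}{y}\Bigr)^{-n-1}\le e^{-\ell/2}.
\]
The same holds for $\nu_n$, with $\bar q(0)$ in place of $q(0)$. In $G=\sum_j\rho^{j+1}\nu^j$ all leading terms have the phase of $q(0)$, so they cannot cancel:
\[
y^pG_p(iy)=\gamma\,q(0)\,q_*^{p-1}\bigl[1+O(pe^{-\ell/2})\bigr],
\]
with $\gamma\ge1$ independent of $y$. The signed binomial coefficients in (\ref{res}) sum to $1$, and $2^{p+1}pe^{-\ell/2}\to0$ by (\ref{pchoice}). Hence
\begin{equation}\label{Ilow}
|I|\ge q_*^{\,p}.
\end{equation}

\subsection{Comparison of the two sides}
By (\ref{jump}),
\[
I=\sum_{n\le p}\int_{\mathbb R}W\bigl[(\alpha^2)_{p-n}\,r_n+(\beta^2)_{p-n}\,r_n^*\bigr]\dd\delta .
\]
The Dyson terms of $\alpha$ contain $e^{i\delta\xi}$ with $\xi\ge0$, and those of $\beta$ contain it with $\xi\le0$. By (\ref{major}), $\int_{-\infty}^0|q|\le q_*/\kappa$. Consequently
\begin{equation}\label{ab}
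|(\alpha^2)_m|,\ |(\beta^2)_m|\le\frac{(2q_*/\kappa)^m}{m!}
\end{equation}
in the closed upper and lower half plane, respectively. On the real axis both are also at most $(2L^3)^m$.

For real $\delta$ we have $|W|\le(p+1)!\,\mu^{p+1}/(\delta^2+\mu^2)$, so $\int|W|\le e^{L/20+o(L)}$. By (\ref{real}), the region $|\delta|\ge1$ contributes at most $e^{-L/20+o(L)}$ to $|I|$. This is $o(q_*^{\,p})$ by (\ref{pchoice}).

For the remaining interval $[-1,1]$, move the first term to $\Gamma_n$ and the second to its mirror image. These contours have length at most $12$, and on them $|\delta|\le6$ and $|W|\le2\cdot6^{p-1}$. By (\ref{contour}) and (\ref{ab}) the contribution is at most
\begin{align*}
8\cdot6^pL^4\Bigl(\frac{q_*}{\kappa}\Bigr)^p\sum_{n=0}^p\frac{2^{p-n}}{n!\,(p-n)!}
&=\frac{8L^4}{p!}\Bigl(\frac{18q_*}{\kappa}\Bigr)^p\\
&\le8L^4\Bigl(\frac{18e}{p\kappa}\Bigr)^pq_*^{\,p}.
\end{align*}
Since $18e/50<0.98$ and $p\ge L^{0.05}/61$, this is also $o(q_*^{\,p})$. Thus $|I|=o(q_*^{\,p})$, contradicting (\ref{Ilow}). Proposition\,\ref{rise} is proved.

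\section{Lower bounds on the gate time}\label{alower}
Again $\Delta=1$. Constants may depend on $\theta$ and $A_0$, and $P$ stands for a fixed power of $L$ that may change between occurrences. Consider a gate on $[0,T]$ with crosstalk at most $\eps$. We may assume $T\le L^{6/5}$, since otherwise both claims hold.

\subsection{Smoothing of the envelope}
Let $\hat q(\delta)=\int qe^{i\delta t}\dd t$ and $M=\int|q|$. The Dyson series gives $|b-z\hat q|\le(zM)^3$ for $zM\le1$. The choice $z=\eps^{1/3}$ yields $|\hat q|\le P\eps^{2/3}$ for $|\delta|\ge1$.

Fix a Schwartz function $\psi$ with $0\le\hat\psi\le1$ and $\hat\psi=1$ on $[-1,1]$, and let $d=q-\psi*q$. Then $\hat d$ vanishes on $[-1,1]$ and $|\hat d|\le|\hat q|$. For any interval $J$,
\begin{equation}\label{prim}
\Bigl|\int_Jd\Bigr|\le\frac1\pi\int_{|\delta|\ge1}\frac{|\hat q|}{|\delta|}\,\dd\delta\le\eps^{0.6}.
\end{equation}
Here we used the pointwise bound up to $|\delta|=\eps^{-2}$, and the Cauchy--Schwarz and Plancherel relations beyond.

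Let $\zeta$ be the piecewise linear cutoff that equals $1$ on $[0,T]$ and $0$ outside $[-1,T+1]$. Put $\tilde q=\zeta\,(\psi*q)$, with exact filter $\tilde b$. The function $\tilde q$ is bounded and Lipschitz with constants independent of $\eps$, and $q-\tilde q=\zeta d$. Integration by parts, (\ref{prim}) and (\ref{comp}) give, for $0\le z\le1$,
\[
|\tilde b-b|\le P(1+|\delta|)\,\eps^{0.6}.
\]
Comparing $\tilde q$ with zero in (\ref{comp}) gives $|\tilde b|\le P/|\delta|$. Using the first estimate for $|\delta|\le\eps^{-0.3}$ and the second beyond, we see that $\tilde q$ is admissible. At $\delta=0$ the first estimate and (\ref{gate}) give $\int|\tilde q|\ge|\tilde b(0,1)|\ge\frac12\sin(\theta/2)$. Hence $\max|\tilde q|\ge L^{-3}$.

\subsection{Arbitrary envelopes}
Translate $\tilde q$ so that it is supported in $[0,T+2]$, and suppose that $T+2\le0.4\,L\ln L/3100$. On the support, the function
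\[
w(t)=L^{0.95}\,e^{-3100\,t/L}
\]
then takes values in $[L^{0.55},L^{0.95}]$. Let $t_*$ maximize $|\tilde q|e^{w}$, and put $\ell=w(t_*)$ and $\kappa=-w'(t_*)=3100\,\ell/L$. Maximality gives $|\tilde q(t_*)|\ge L^{-3}e^{-\ell}\ge e^{-2\ell}$. Maximality and the convexity of $w$ give
\[
|\tilde q(t)|\le|\tilde q(t_*)|\,e^{\ell-w(t)}\le|\tilde q(t_*)|\,e^{\kappa(t-t_*)} .
\]
This contradicts Proposition\,\ref{rise}. Therefore $T\ge10^{-4}L\ln L$ for large $L$, which completes the proof of Theorem\,\ref{main}.

\subsection{Gaussian envelopes}
Center the gate at $t=0$ and let $q_e=|q(T/2)|$. Condition (\ref{gate}) requires $\int|q|\ge\sin(\theta/2)$. As $q$ is bounded, $\sigma$ and $T$ are bounded below by a positive constant, and $|q(0)|\ge L^{-2}$.

Take the two intervals of length $h=\eps^{0.3}$ adjacent to $T/2$. The integrals of $q$ over them differ by at least $hq_e$ in modulus, and those of the Lipschitz function $\psi*q$ differ by $O(h^2)$. By (\ref{prim}), $q_e=O(\eps^{0.3})$. It follows that $T^2/(8\sigma^2)\ge L/4$.

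Subtract $q_e$ from $|q|$ on the support, keeping the constant phase. This changes $b$ by at most $P\eps^{0.3}$, so the new function is admissible. Its modulus is log-concave and hence lies below each of its tangent exponentials. With $\ell=L^{0.55}$ and $t_*=-\sigma\sqrt{2\ell}$, it satisfies (\ref{major}) with $\sqrt{2\ell}/\sigma\le\kappa\le2\sqrt{2\ell}/\sigma\le L$. Proposition\,\ref{rise} gives $\sigma>\sqrt2\,L^{0.725}/3100$. Then $T\ge\sigma\sqrt{2L}>L^{1.225}/1550$, which contradicts $T\le L^{6/5}$ for large $L$. This proves Corollary\,\ref{gauss}.

\end{document}
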